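# Equation of motion for quantized vortices in trapped Bose-Einstein condensates with Raman-induced spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the motion of vortices in a harmonically trapped, Raman spin-orbit coupled condensate from the two-component Gross-Pitaevskii equation. The derivation is rigorous in the limit of a large cloud, at any fixed ratio of the mean-field energy to the recoil energy. In the mixed phase, the usual precession frequency is multiplied by $\partial_\rho(\rho\sqrt a)$, where $\rho$ is the local density and $a(\rho)$ is the superfluid fraction along the Raman axis. In the plane-wave phase with any nonzero detuning, a weak spin-dependent interaction drives a ground-state flow, which we find in closed form. It displaces the orbits in opposite directions for the two signs of the condensate momentum, and above a sharp threshold it makes a vortex energetically favorable without rotation. The doubly degenerate band at zero detuning, including the stripe phase, is not covered.

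## I. Introduction

Raman dressing couples the spin of cold atoms to their momentum along one axis [1]. The resulting condensates have a stripe phase, a plane-wave phase and a mixed (single-minimum) phase [2,3]. In an ordinary trapped condensate, an off-center vortex precesses at a well-understood frequency [4], and this motion can be imaged in real time [5]. Jerrard and Smets [6] proved the corresponding law for the scalar Gross-Pitaevskii (GP) equation.

Less is known with spin-orbit (SO) coupling. Fetter [7] used a trial function with a spatially constant spinor. For equal windings in the two components he found the motion of a single-component vortex, and he noted that the spinor should in principle vary in space. Kasamatsu [8] solved the GP equations numerically. In the mixed phase he observed a slower precession and a vortex molecule whose axis stays perpendicular to the Raman axis. In the plane-wave phase he observed damping, and different orbits in the two ground states. These effects were explained qualitatively. To our knowledge, an equation of motion has not been derived for them.

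Two known properties of the system enter our result. First, the superfluid density is reduced along the Raman axis [9,10]. Second, spin-dependent interactions act as a density-dependent gauge potential [11,12]. Such a potential exerts a force on a vortex in a uniform gas [13] and produces circulating currents in a trap [14].

In this paper we obtain the vortex equation of motion without a trial function and without projecting onto the lower band. We follow the strategy of Refs. [6,15], in which momentum balance is combined with a bound on the energy not carried by vortices. The main new step is to show that the spin follows the local flow, with an error controlled linearly by that excess energy.

Section II formulates the problem and describes the vortex-free states. Section III states the equation of motion and applies it to each phase. Section IV contains the proof, and Sec. V discusses its limitations.

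## II. Basics

### A. Formulation

We measure lengths in units of the inverse Raman wave number $k_0^{-1}$, energies in units of $E_R=\hbar^2k_0^2/2m$, and time in units of $\hbar/E_R$. With $\mathbf p=-i\nabla$, the single-particle Hamiltonian in two dimensions is
$$h_0=(\mathbf p+\hat{\mathbf x}\sigma_z)^2+\tfrac\delta2\sigma_z+\tfrac\Omega2\sigma_x ,\qquad \Omega>0 .$$
Its lower band is $p^2+1-\frac12[(4p_x+\delta)^2+\Omega^2]^{1/2}$. Let $\mathbf p=k\hat{\mathbf x}$ be a global minimum, with energy $E_0$, and put
$$\Delta=[(4k+\delta)^2+\Omega^2]^{1/2},\qquad s=\Omega/\Delta .$$
Stationarity gives $k\Delta=4k+\delta$, so that $k^2+s^2=1$ and $\delta=k(\Delta-4)$.

The interaction energy density is $\frac{g_0}2(|\psi_1|^4+|\psi_2|^4)+\gamma g_0|\psi_1\psi_2|^2$, where $\psi$ is normalized to unit Thomas-Fermi density at the trap center. Define
$$n=|\psi|^2,\quad n_z=\psi^\dagger\sigma_z\psi,\quad S=n_z+kn,$$
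$$\kappa=\tfrac12g_0(1-\gamma),\qquad g=\tfrac12g_0(1+\gamma)+\kappa k^2 .$$
Let $R$ be the Thomas-Fermi radius, $\rho=1-r^2/R^2$ and $\rho_\pm=\max(\pm\rho,0)$. For the trap $gr^2/R^2$ and chemical potential $E_0+g$, the grand-canonical energy is, up to a constant,
$$E=\int\Big[\psi^\dagger(h_0-E_0)\psi+\frac g2(n-\rho_+)^2+g\rho_-n+\frac\kappa2S^2-k\kappa\,nS\Big]d^2r. \tag{1}$$
The GP equation is $i\partial_t\psi=\delta E/\delta\psi^\dagger$. The transformation $\psi\to e^{-ix\sigma_z}\psi$ turns the SO coupling into a bounded potential. Finite-energy solutions are therefore global and conserve $E$, by the standard theory [16].

We take $R\to\infty$ with $g>0$, $\Omega$ and $\delta$ fixed, write $\Lambda=\ln R$, and treat two cases:

- **(M) Mixed phase:** $\delta=0$, $\Omega>4$, and any fixed $\kappa\ge0$.
- **(P) Plane-wave phase:** $\delta\neq0$, any $\Omega$, and $\kappa R/\Lambda$ tends to a finite limit.

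Case (P) includes $\gamma=1$. Its scaling of $\kappa$ is the one in which the ground-state flow competes with the precession. In (M) we have $k=0$ and $\Delta=\Omega$. In (P), $k$ has the sign of $\delta$. Thus $\Delta>4$ in both cases.

### B. Ground states without a vortex

Let $\chi_0,\chi_1$ be the lower and upper eigenspinors at the minimum, with signs chosen so that in this basis
$$N:=k+\sigma_z=\begin{pmatrix}0&s\\ s&2k\end{pmatrix}.$$
For $\psi=e^{ikx}(u\chi_0+w\chi_1)$ and $\Psi=(u,w)^T$ we have $S=\Psi^\dagger N\Psi$. After an integration by parts, the first term of Eq. (1) has the density
$$\begin{aligned}e_0&=|\nabla\Psi|^2+4\,\mathrm{Re}[\bar w\,p_x(su+kw)]+\Delta|w|^2\\&=|\partial_y\Psi|^2+|p_xu+2sw|^2+|p_xw+2kw|^2+(\Delta-4)|w|^2 .\end{aligned}\tag{2}$$

Set $\kappa_0=\kappa$ in (M) and $\kappa_0=0$ in (P), and define
$$D(\rho)=\Delta+2\kappa_0s^2\rho,\qquad a(\rho)=1-\frac{4s^2}{D(\rho)},\qquad A=\mathrm{diag}(a,1). \tag{3}$$
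The quantity $a$ is the superfluid fraction along $x$ [9]. In (P) it is the constant $m/m^*$, where $m^*$ is the effective mass.

In (P) the preferred momentum depends on the density, so a trapped cloud cannot be at rest everywhere. We use the coordinate $z=\mathbf r/R$ and the notation $\nabla^\perp=(-\partial_y,\partial_x)$. Lemma 1 below shows that the ground-state flow has stream function $\Lambda\Phi$, where
$$\Phi(z)=\beta\sqrt a\,z_y\,\rho^2,\qquad \beta=-\frac{k(1-a)}{(5+2a)\sqrt a}\,\frac{\kappa R}{\Lambda}. \tag{4}$$
In (M), $\beta=0$. In limiting statements, $\beta$ denotes the limit of this expression.

## III. Vortex dynamics

Let $\mathbf P=\mathrm{Im}(\psi^\dagger\nabla\psi)-kn\hat{\mathbf x}$. For a smooth function $\varphi$ with compact support in the open unit disc, define
$$\mathcal V(\varphi,t)=-\frac1{2\pi}\int\nabla^\perp[\varphi(\mathbf r/R)]\cdot\frac{\mathbf P}{\rho}\,d^2r .$$
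This is the vorticity $\mathrm{curl}(\mathbf P/\rho)/2\pi$ tested against $\varphi$. A vortex with winding $q$ in both components, located at $Rz$, contributes $q\varphi(z)$. Let $E_{\rm gs}=\min E$ and
$$W_q(z)=2\pi\big[\rho\sqrt{a(\rho)}-q\,\Phi(z)\big].$$

**Theorem.** *Assume (M) or (P), with $|\beta|<3\sqrt3/2$. Let $q_i=\pm1$, and let finitely many points $z_i(\tau)$ in the open unit disc solve*
$$\frac{dz_i}{d\tau}=-\frac{q_i}{2\pi\rho}\,\nabla^\perp W_{q_i}(z_i) \tag{5}$$
*and remain distinct for $0\le\tau\le\tau_*$. Suppose that as $R\to\infty$ the initial states satisfy, for every $\varphi$,*
$$\mathcal V(\varphi,0)\to\sum_iq_i\varphi(z_i(0)),\qquad E\le E_{\rm gs}+\Lambda\sum_iW_{q_i}(z_i(0))+o(\Lambda). \tag{6}$$
*Then, uniformly for $0\le\tau\le\tau_*$,*
$$\mathcal V(\varphi,R^2\tau/\Lambda)\to\sum_iq_i\varphi(z_i(\tau)).$$
*Initial states obeying (6) exist. In case (M), for every $c<1$ we also have*
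$$\int_0^{\tau_*}d\tau\int_{r<cR}\frac{[\,n_z+(1-a)P_x\,]^2}{n}\,d^2r=o(\Lambda). \tag{7}$$

Condition (6) says that the initial state contains the vortices and no other excitation with comparable energy. The orbits of Eq. (5) lie on level curves of $W_q$. Hence there is no damping, at leading order, over any fixed number of revolutions. For $a=1$ and $\beta=0$, Eq. (5) is the law of Ref. [6].

### A. Mixed phase

Here the orbits are circles. In physical units, with $R_\perp=R/k_0$, the angular velocity is
$$\omega=q\,\frac{\hbar\Lambda}{mR_\perp^2\,\rho}\left[\sqrt a+\frac{4\kappa\rho}{(\Omega+2\kappa\rho)^2\sqrt a}\right],\qquad a=1-\frac4{\Omega+2\kappa\rho}. \tag{8}$$
The bracket equals $\partial_\rho(\rho\sqrt a)$. It is the factor by which the true frequency differs from the single-component value [4], which is also the constant-spinor result [7]. Its second term cannot be obtained from a constant effective mass.

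For $\gamma=1$ the factor is $\sqrt{1-4/\Omega}$, independent of the interaction strength. It tends to zero at the transition. The parameters of Ref. [8] correspond to $R\approx19$, $g\approx1.8$ and $\kappa\approx0.0045$, and at $\Omega=4.4$ the factor is about $0.31$. This accounts for the slower precession found there. Since $\Lambda\approx3$ in that work, nonlogarithmic corrections will still be appreciable.

Equation (7) states that $n_z\simeq-(1-a)P_x$, each side having squared norm of order $\Lambda$. A circulating flow has opposite signs of $P_x$ above and below the vortex. The surrounding spin polarization is therefore a dipole along $y$ at every point of the orbit. This is the counterpart, outside the core, of the fixed molecular axis seen in Ref. [8].

### B. Plane-wave phase

Equation (5) becomes
$$\frac{dz}{d\tau}=\sqrt{\frac m{m^*}}\left[\frac{2q}{\rho}\,(-z_y,z_x)+\beta\,(4z_y^2-\rho,\,-4z_xz_y)\right]. \tag{9}$$
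For $\gamma=1$ the orbits are centered circles, and the frequency is reduced by $\sqrt{m/m^*}$. There is then no difference between $k$ and $-k$.

For $\beta\ne0$ the orbits are the curves
$$\rho-q\beta z_y\rho^2=\text{const}.$$
For small $\beta$ they surround the point $z_y\simeq-q\beta/2$ on the $y$ axis. This displacement reverses with $k$, and it is opposite for vortices and antivortices. As $\delta\to0^\pm$ at $\Omega<4$, the coefficients tend to
$$a=1-\frac{\Omega^2}{16},\qquad \beta=\mp\frac{\Omega^2}{2(56-\Omega^2)}\,\frac{\kappa R}{\Lambda}.$$

The maximum of $|z_y|\rho$ in the disc is $2/(3\sqrt3)$. Thus $|\beta|<3\sqrt3/2$ is the condition that $W_q\ge c\rho$ for some $c>0$. The threshold is sharp. For larger $|\beta|$, the states constructed in Sec. IV B, with a vortex at $z=(0,q\,\mathrm{sgn}\,\beta/\sqrt3)$, lie below the vortex-free energy by an amount of order $\Lambda$.

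## IV. Derivation of the equation of motion

Below, $L$ denotes a fixed power of $\Lambda$ that may change from line to line. The norm $\|\cdot\|$ is that of $L^2(\mathbb R^2)$. We put $\rho_0=\Lambda^{-3}$, $\mathbf j=\mathrm{Im}(\bar u\nabla u)$ and
$$e=e_0+\frac g2(n-\rho_+)^2+g\rho_-n+\frac{\kappa_0}2S^2 .$$
By Eq. (2), $e$ bounds $|\nabla\Psi|^2+|w|^2+(n-\rho_+)^2$ up to a constant. It also bounds $S^2$, because $S^2\lesssim n|w|^2\lesssim|w|^2+(n-\rho_+)^2$.

### A. Separation of the ground-state flow

In (M), $E=\int e$. The next lemma gives the corresponding form in (P).

**Lemma 1.** *There is a smooth unitary matrix $U(\mathbf r)$ such that, if $\Psi$ is redefined by $\psi=e^{ikx}(\chi_0,\chi_1)U\Psi$, then*
$$E=E_{\rm bg}+\int e+\int_{r<R}\mathbf b\cdot\mathbf j+\mathcal R,\qquad \mathbf b=\frac{\Lambda\nabla^\perp[\Phi(\mathbf r/R)]}{\rho}. \tag{10}$$
*Here $E_{\rm bg}$ is a constant and $|\mathcal R|\le LR^{-1/2}(1+\int e)$. Inside the cloud, the density of $\mathcal R$ is a finite sum of terms*
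$$R^{-1}fYY',\qquad R^{-2}fYZ,\qquad R^{-3}fZZ'. \tag{11}$$
*Each $Y$ is $w$, $n-\rho$, $S$, a component of $\nabla\Psi$, or a complex conjugate of these. Each $Z$ is a monomial of degree at most two in $\Psi,\bar\Psi$. Each $f$ is a function of $\mathbf r/R$ which is $O(L)$ together with its derivatives.*

*Proof.* Put $\kappa_1=-k\kappa$ and split $\kappa_1nS=\kappa_1\rho S+\kappa_1(n-\rho)S$. Take $U=e^{i\vartheta}e^{\zeta J}$, with $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and real functions $\vartheta=O(\Lambda)$, $\zeta=O(\Lambda/R)$ that vary on the scale $R$. We have
$$U^\dagger\mathbf pU=\mathbf p+\nabla\vartheta-iJ\nabla\zeta,\qquad U^\dagger NU=N+2\zeta\begin{pmatrix}s&k\\k&-s\end{pmatrix}+O(\zeta^2).$$
At order $\Lambda/R$, the new terms that are linear in $w$ or $\mathbf j$ are
$$\big(4s\,\partial_x\vartheta+2\Delta\zeta+2s\kappa_1\rho\big)\,\mathrm{Re}(\bar uw)+\big(2\nabla\vartheta+4s\zeta\hat{\mathbf x}\big)\cdot\mathbf j .$$
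The choice $\zeta=-s(2\partial_x\vartheta+\kappa_1\rho)/\Delta$ removes the first term. The coefficient of $\mathbf j$ is then
$$\mathbf b=2A\nabla\vartheta-(1-a)\kappa_1\rho\,\hat{\mathbf x}.$$

We require this to equal
$$\frac{C\,\nabla^\perp(y\rho^2)}{\rho}=C\Big(\frac{4y^2}{R^2}-\rho,\;-\frac{4xy}{R^2}\Big).$$
The condition $\partial_y\partial_x\vartheta=\partial_x\partial_y\vartheta$ reads $10C-2(1-a)\kappa_1=-4aC$. Hence $C=(1-a)\kappa_1/(5+2a)$, which is Eq. (4), and $\vartheta$ is a cubic polynomial. We cut off $\vartheta$ and $\zeta$ smoothly in $R<r<2R$.

All other terms inside the cloud have the form (11), apart from a constant. To see this, integrate $\zeta\,\mathrm{Re}(\bar u\,p_xw)$ by parts, and write $|u|^2=\rho+(n-\rho)-|w|^2$ in the terms of order $R^{-2}$. The quartic terms are of this form because $U$ changes $S$ by $\zeta$ times a bilinear expression.

In $R<r<2R$, the density of $\mathcal R$ is at most $LR^{-1}(e+\sqrt{ne}+n/R)$, and $\int n\lesssim R(\int e)^{1/2}$ there. For $r>2R$ it is at most $LR^{-1}e$. The Cauchy-Schwarz inequality now gives the bound on $\mathcal R$. ∎

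From now on $\Psi$ denotes the transformed field. In (M) we set $U=1$ and $E_{\rm bg}=\mathcal R=0$. Define
$$a_0=a(0),\qquad E_{\rm edge}=\frac\pi3(1+a_0)\Lambda,\qquad E_*=E_{\rm bg}+E_{\rm edge}.$$
We consider only solutions with $E\le E_*+O(\Lambda)$. Since $\mathbf b=O(\Lambda/R)$, Eq. (10) and the Cauchy-Schwarz inequality give the preliminary bound
$$\int e\lesssim\Lambda^2\quad\text{at all times.} \tag{12}$$

### B. Edge energy and initial states

The edge of the cloud carries an energy of the same order as a vortex, so it must be evaluated exactly at that order.

**Lemma 2.** *Under (12), $\int_{\rho<\rho_0/4}e\ge E_{\rm edge}-O(\ln\Lambda)$.*

*Proof.* Minimize Eq. (2) over the undifferentiated $w$ and complete the square. This gives
$$e\ge a_0|\partial_xF|^2+|\partial_yu|^2,\qquad F=u-\frac{4sk}{a_0\Delta}\,w .$$
Let $\rho_1=\Lambda R^{-2/3}$. Choose a cutoff $0\le\chi(\rho)\le1$, supported in $[\rho_1,\rho_0/4]$ and equal to one on $[2\rho_1,\rho_0/8]$, with $|\chi'|\lesssim1/\rho$. Put $\mathbf G=\chi\nabla\rho/2\rho$. Use
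$$|\partial_xF|^2\ge G_x\partial_x|F|^2-G_x^2|F|^2,$$
together with the same inequality for $\partial_yu$, and integrate by parts.

The coefficients of $|F|^2$ and $|u|^2$ are then $O(R^{-2}\rho^{-2})$. They have $L^2$ norm $O(\Lambda^{-3/2})$ and supremum $O(R^{-2/3})$. Both $|F|^2$ and $|u|^2$ differ from $\rho$ by $O(|n-\rho|+|w|+|w||n-\rho|)$. By (12), replacing them by $\rho$ costs $o(1)$. What remains is
$$\int(2\chi-\chi^2)\,\frac{a_0(\partial_x\rho)^2+(\partial_y\rho)^2}{4\rho}\,d^2r=\frac\pi2(1+a_0)\ln\frac1{\rho_1}+O(\ln\Lambda).$$
This equals $E_{\rm edge}+O(\ln\Lambda)$. ∎

We next construct initial states. Let $(x_i,y_i)=Rz_i(0)$, let $a_i$ be the value of $a$ there, and put
$$\theta=\sum_iq_i\arg\big[(x-x_i)/\sqrt{a_i}+i(y-y_i)\big].$$
Let $\eta=R^{-1/3}H(R^{2/3}\rho)$, where $H\ge0$ is smooth, $H(t)=0$ for $t\le0$, and $H(t)=\sqrt t$ for $t\ge1$. Cut $\eta$ off smoothly to zero within unit distance of each vortex. Set
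$$u=\eta e^{i\theta},\qquad w=2s\,e^{i\theta}\Big(\frac{i\,\partial_x\eta}\Delta-\frac{\eta\,\partial_x\theta}D\Big).$$
Then $\|w\|^2=O(\Lambda)$, while $\|\nabla w\|$ and $\|n-\rho_+\|$ are $O(1)$. Hence
$$\int e=\int\big[a_0(\partial_x\eta)^2+(\partial_y\eta)^2+\eta^2\,\nabla\theta\cdot A\nabla\theta\big]+O(\sqrt\Lambda).$$
The amplitude terms give $E_{\rm edge}+O(1)$. Each vortex gives $2\pi\Lambda\rho\sqrt a+O(1)$. Finally, $\int\mathbf b\cdot\mathbf j=-2\pi\Lambda\sum_iq_i\Phi(z_i(0))+o(\Lambda)$. For any $\beta$ we therefore have
$$E=E_*+\Lambda\sum_iW_{q_i}(z_i(0))+o(\Lambda). \tag{13}$$
These states satisfy the first condition in (6). Taking no vortices shows that $E_{\rm gs}\le E_*+o(\Lambda)$.

### C. Coarse-grained energy and stress

Inside the cloud, define the stress tensor
$$\Pi_{\alpha\lambda}=2\,\mathrm{Re}(\partial_\alpha\Psi^\dagger\partial_\lambda\Psi)+4\delta_{\lambda x}\mathrm{Re}[\bar w\,p_\alpha(su+kw)]+\delta_{\alpha\lambda}\Big[\frac g2(n-\rho)^2+\frac{\kappa_0}2S^2\Big].$$
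Both $e$ and $\Pi$ are constant-coefficient quadratic forms in
$$\Xi=(\nabla u,\nabla w,w,n-\rho,S).$$
Because $\Delta>4$, the bound $|\Pi(\Xi)|\lesssim e(\Xi)$ holds even when the entries of $\Xi$ are treated as independent.

Let $\ell=e^{\sqrt\Lambda}$. This length exceeds every power of $\Lambda$, and yet $\ln\ell=o(\Lambda)$. Let $\langle\cdot\rangle$ denote convolution in $(t,x,y)$ with a smooth probability kernel scaled to radius $\ell$. Define
$$\varepsilon^2(t,\mathbf r)=R^{-2}+\ell^{-3}\int_{\mathcal C}e\;dt'\,d^2r',$$
where $\mathcal C$ is the cube of side $4\ell$ centered at $(t,\mathbf r)$. By (12), $\int_{r<R}\varepsilon^2d^2r\lesssim\Lambda^2$. In the region $\rho\ge\rho_0/2$, call a point *good* if $\varepsilon^2\le\ell^{-3}$ and *bad* otherwise.

**Lemma 3.** *At good points $v=\langle u\rangle=|v|e^{i\theta}$ is nonzero, and*
$$\langle\mathbf j\rangle=\rho\nabla\theta+O(L\varepsilon/\ell+\ell\varepsilon^2).$$
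*Put $M=\rho\,\nabla\theta\otimes\nabla\theta$ at good points, $M=0$ at bad points, and $\sigma=\mathrm{tr}(AM)$. There is a function $\nu\ge0$ such that*
$$\langle e\rangle=\sigma+\nu,\qquad \langle\Pi\rangle=2MA+\rho a'M_{xx}\mathbb 1+O(\nu), \tag{14}$$
*up to errors $O(L\ell^{-1/2}\varepsilon^2)$, whose spatial integrals tend to zero. Here $a'=da/d\rho$.*

*Proof.* At bad points take $\nu=\langle e\rangle$. At a good point, the mean of $|\Xi|^2$ over $\mathcal C$ is $O(\varepsilon^2)$, and the mean of $n^2$ is $O(1)$. The equations of motion are
$$i\partial_tu=-\nabla^2u+2s\,p_xw+g(n-\rho)u+\kappa_0sSw+\dots,$$
$$i\partial_tw=(-\nabla^2+4kp_x+\Delta)w+2s\,p_xu+g(n-\rho)w+\kappa_0S(su+2kw)+\dots$$
The dots stand for terms from $\mathbf b$ and from (11). After averaging, these are $O(L\varepsilon/R)$, since $\varepsilon\ge1/R$.

Average the first equation against a smooth spatial bump of radius $\ell$. Using $|u|\le1+|n-\rho|$, we find that this spatial mean of $u$ changes by $O(\ell\varepsilon)$ over the duration of $\mathcal C$. With the spatial Poincaré inequality, this gives
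$$\langle|u-v|^2\rangle\lesssim\ell^2\varepsilon^2\le1/\ell ,$$
where $v$ is evaluated at the center of the cube. It follows that $|v|^2=\rho+O(1/\ell)$. It also follows that, in the average of $u$ times an entry of $\Xi$, we may replace $u$ by $v$ with error $O(\ell\varepsilon^2)$. This proves the formula for $\langle\mathbf j\rangle$ and gives
$$\langle S\rangle=2s\,\mathrm{Re}(\bar v\langle w\rangle)+O(\ell\varepsilon^2).$$

Now average the second equation. Any derivative of $w$ can be moved onto the kernel and contributes $O(\varepsilon/\ell)$. Since $\ell\varepsilon^2\le\ell^{-1/2}\varepsilon$, we obtain
$$\Delta\langle w\rangle+2s\,p_xv+2\kappa_0s^2\,\mathrm{Re}(\bar v\langle w\rangle)\,v=O(\ell^{-1/2}\varepsilon).$$
Solving for the components of $\langle w\rangle$ parallel and perpendicular to $v$ gives $\langle\Xi\rangle=\Xi_1+\Xi_2+O(L\ell^{-1/2}\varepsilon)$, with
$$\Xi_1=\Big(i\sqrt\rho\,e^{i\theta}\nabla\theta,\ 0,\ -\frac{2s\sqrt\rho\,e^{i\theta}\partial_x\theta}D,\ 0,\ -\frac{4s^2\rho\,\partial_x\theta}D\Big),$$
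$$\Xi_2=\Big(e^{i\theta}\nabla|v|,\ 0,\ \frac{2is\,e^{i\theta}\partial_x|v|}\Delta,\ \langle n-\rho\rangle,\ 0\Big).$$

The entries $e^{-i\theta}\mathbf pu$ and $e^{-i\theta}w$ are real in $\Xi_1$ and imaginary in $\Xi_2$. Hence neither $e$ nor $\Pi$ has cross terms between $\Xi_1$ and $\Xi_2$. Substitution, using $a'=8\kappa_0s^4/D^2$, gives
$$e(\Xi_1)=\sigma,\qquad \Pi(\Xi_1)=2MA+\rho a'M_{xx}\mathbb 1 .$$
The average of a quadratic form equals its value at the mean plus its average on the fluctuation. Thus Eq. (14) holds with $\nu=e(\Xi_2)+\langle e(\Xi-\langle\Xi\rangle)\rangle$. ∎

### D. Vortex energy

We use the following result of the ball construction [17]. Let $e^{i\theta}$ be smooth in a simply connected planar domain outside finitely many discs of total radius $r_0$. Suppose these discs are at distance at least $r_1\ge r_0$ from the boundary, on which the winding number is $d$. Then
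$$\int|\nabla\theta|^2\ge2\pi|d|\ln\frac{r_1}{Cr_0}, \tag{15}$$
where $C$ is a universal constant.

**Lemma 4.** *At each time there are disjoint discs $B_l\subset\{\rho>\rho_0/2\}$, of total radius at most $R/\ell^2$, that cover all bad points with $\rho\ge\rho_0$. Their centers $\mathbf r_l$ and the winding numbers $d_l$ of $v$ on their boundaries satisfy*
$$\int_{B_l}\sigma\ge(1-o(1))\,2\pi\Lambda|d_l|\,(\rho\sqrt a)(\mathbf r_l). \tag{16}$$
*If $\varphi(z)$ is supported in $\rho\ge2\rho_0$ and has $C^2$ norm $O(L)$, then*
$$\int\nabla^\perp[\varphi(\mathbf r/R)]\cdot\frac{\langle\mathbf j\rangle}\rho\,d^2r=-2\pi\sum_ld_l\,\varphi(\mathbf r_l/R)+o(1). \tag{17}$$

*Proof.* The cube around a bad point has $\int_{\mathcal C}e\ge1/2$. The whole time slab of duration $4\ell$ has $\int e\lesssim\ell\Lambda^2$. A maximal disjoint family of such cubes therefore shows that the bad points are covered by at most $\ell^2$ discs of radius $8\ell$.

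Enlarge these discs to radius $R/\ell^4$. Repeatedly replace two intersecting discs by one that contains both and has the sum of their radii. Keep the final discs that meet $\{\rho\ge\rho_0\}$. In each of them, $\rho$ and $a$ are constant up to a factor $1+o(1)$. Rescale $x$ by $\sqrt a$ and apply (15) with $r_1/r_0\gtrsim R/\ell^7$. This gives (16), and consequently $\sum|d_l|\le L$.

The discs have total area $O(R^2/\ell^4)$, so they contribute $o(1)$ to the integral in (17). Outside them, Lemma 3 replaces $\langle\mathbf j\rangle/\rho$ by $\nabla\theta$ with total error $o(1)$.

Let $f_1(x)$ vanish at the origin, with slope zero on the projection of the discs onto the $x$ axis and slope one elsewhere. Define $f_2(y)$ in the same way. The function $\tilde\varphi=\varphi(f_1(x)/R,f_2(y)/R)$ is constant on each disc and is supported in $\rho\ge\rho_0$. It differs from $\varphi(\mathbf r/R)$ by $O(L/\ell^2)$ uniformly, and the gradients differ by $O(L/\ell)$ in $L^2$. Stokes' theorem gives exactly
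$$\int\nabla^\perp\tilde\varphi\cdot\nabla\theta=-2\pi\sum_ld_l\,\tilde\varphi(\mathbf r_l),$$
where the integral is over the complement of the discs. Since $\|\nabla\theta\|\le L$ there, Eq. (17) follows. ∎

Take a cutoff $\chi$ that rises from zero at $\rho=2\rho_0$ to one at $\rho=3\rho_0$, and split $\Phi=\chi\Phi+(1-\chi)\Phi$. Since $\Phi=O(\rho^2)$, the second part produces a field $O(\Lambda/R)$ confined to $0<\rho<3\rho_0$. Its contribution to $\int\mathbf b\cdot\mathbf j$ is $O(\Lambda^2\rho_0)+o(1)=o(1)$.

Average Eq. (10) in time, and apply Lemmas 2–4. At every time,
$$E-E_*\ge\int_{\rho\ge\rho_0/2}(\sigma+\nu)-2\pi\Lambda\sum_ld_l\,(\chi\Phi)(\mathbf r_l/R)-o(\Lambda). \tag{18}$$
This use of a stream function is familiar from rotating condensates [18].

Our condition on $\beta$ gives $|\Phi|\le c_0\rho\sqrt a$ with $c_0<1$. By (16), each term of the sum in (18) is at most a fraction $c_0+o(1)$ of $\int_{B_l}\sigma$. This has three consequences:

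1. We have $\int(\sigma+\nu)\lesssim\Lambda$ and $\sum_l|d_l|\rho(\mathbf r_l)\lesssim1$.
2. Inequality (18) remains true if a fixed smooth cutoff $0\le f(z)\le1$ is inserted in both the integral and the sum.
3. A minimizer of $E$ exists because the trap is confining, and it is a stationary solution. Applying (18) to it gives $E_{\rm gs}=E_*+o(\Lambda)$.

By the third statement and Eq. (13), the states of Sec. IV B satisfy (6).

### E. Momentum balance

Fix $\varphi$ as in the theorem, and let $X=\nabla_z^\perp\varphi/\rho$, regarded as a field in $\mathbf r$. Then $\mathrm{div}(\rho X)=0$. The quantity
$$Q=\int X\cdot\mathrm{Im}(\Psi^\dagger\nabla\Psi)\,d^2r$$
generates the variation $\delta\Psi=-X\cdot\nabla\Psi-\frac12(\mathrm{div}X)\Psi$. Hence $dQ/dt=-\delta E$. This is the localized virial identity, which extends to finite-energy solutions by the usual regularization.

We compute $\delta E$ from Eq. (10).

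- The flow of $X$ preserves $\rho\,d^2r$, so both $n-\rho$ and $S$ are transported as densities. Thus $\delta\int e=-\int\partial_\lambda X_\alpha\Pi_{\alpha\lambda}$, apart from terms containing $\nabla\,\mathrm{div}X$. Those terms are at most $CR^{-2}\int_{{\rm supp}X}\sqrt{ne}$, and their time average is $O(\sqrt\Lambda/R)$.
- The current $\mathbf j$ is transported as a one-form density. Since $\rho\,d^2r$ is preserved, $\delta\int\mathbf b\cdot\mathbf j$ is obtained by replacing $\Phi$ in $\mathbf b$ by its derivative along $X$.
- The variation of a term (11) is $R^{-1}$ times a sum of terms of the same types. Hence $\delta\mathcal R=O(L/R^2)$.

In particular, $|dQ/dt|\le L/R$, so $Q/R$ changes by $o(1)$ over a time $\ell$. Let $\mathcal N$ be the time average of $-Q/(2\pi R)$, and put $\mu=\sum_ld_l\delta_{\mathbf r_l/R}$. By (17), $\mathcal N=\int\varphi\,d\mu+o(1)$.

Also $\mathcal N=\mathcal V+o(1)$. Indeed, the only part of $\mathbf P-\mathbf j$ not made negligible by (12) is $\rho\nabla\vartheta$, and it contributes nothing to $\mathcal V$.

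We now use $\tau=\Lambda t/R^2$ and take all derivatives of $X$ and $\Phi$ with respect to $z$. The averaged identity is
$$2\pi\frac{d\mathcal N}{d\tau}=-\frac1\Lambda\int\partial_\lambda X_\alpha\langle\Pi_{\alpha\lambda}\rangle\,d^2r-2\pi\int X\cdot\nabla\Phi\,d\mu+o(1). \tag{19}$$
Its right-hand side is bounded, by the first consequence of (18).

### F. The limit of a large cloud

By (19) and the Arzelà-Ascoli theorem, along a subsequence $\mu$ converges to $\mu_\tau$, uniformly in $\tau$ against each test function. The limit is a locally finite sum of point masses with integer weights, and $\int\varphi\,d\mu_\tau$ is Lipschitz in $\tau$.

We may also assume that $\Lambda^{-1}M\,d^2r\,d\tau$ and $\Lambda^{-1}\nu\,d^2r\,d\tau$ converge weakly to $M_\tau d\tau$ and $\nu_\tau d\tau$, as measures in $(z,\tau)$. Put $\sigma_\tau=\mathrm{tr}(AM_\tau)$ and $\mathcal W=\sum_iW_{q_i}(z_i(0))$.

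Pass to the limit in (16), (18) and (19), letting the cutoff $f$ increase to one. For almost every $\tau$,
$$\sigma_\tau\ge2\pi\rho\sqrt a\,|\mu_\tau|,\qquad \int d(\sigma_\tau+\nu_\tau)-2\pi\int\Phi\,d\mu_\tau\le\mathcal W, \tag{20}$$
and
$$2\pi\frac d{d\tau}\int\varphi\,d\mu_\tau=-\int\partial_\lambda X_\alpha\,d\big(2M_\tau A+\rho a'M_{\tau,xx}\mathbb 1\big)_{\alpha\lambda}-2\pi\int X\cdot\nabla\Phi\,d\mu_\tau+O\Big(\|X\|_{C^1}\!\int d\nu_\tau\Big). \tag{21}$$
By separability, the exceptional set of times can be chosen independently of $\varphi$. Equation (20) and lower semicontinuity show that, at every $\tau$, the sum of $|d|\,W_{{\rm sgn}\,d}$ over the point masses of weight $d$ is at most $\mathcal W$.

Suppose $\mu_{\tau_0}=\sum_iq_i\delta_{z_i(\tau_0)}$, as is true for $\tau_0=0$. Equation (5) conserves each $W_{q_i}$, so these vortices use up all of $\mathcal W$. Surround them by small disjoint discs $O_i$.

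For $\tau$ near $\tau_0$, continuity provides a point mass of sign $q_i$ close to each $z_i(\tau_0)$. Together these use almost all of $\mathcal W$, while any further unit of charge in $O_i$ would cost a fixed amount. Hence $O_i$ contains exactly one point mass, of weight $q_i$. Its position $\bar z_i(\tau)$ is Lipschitz, as one sees by taking $\varphi$ linear near $z_i(\tau_0)$.

Define the excess energy
$$\mathcal Z(\tau)=\mathcal W-\sum_iW_{q_i}(\bar z_i(\tau))\ge0 .$$
By (20), $\int d\nu_\tau\le\mathcal Z$. Also, in $O_i$ the measure $\sigma_\tau$ is $2\pi\rho\sqrt a\,\delta_{\bar z_i}$ plus a positive measure of mass at most $\mathcal Z$.

At a given time, choose $\varphi$ supported in $O_i$, with $\nabla\varphi(\bar z_i)$ an arbitrary unit vector. Its three second derivatives let us prescribe $\nabla X(\bar z_i)$ freely, subject to $\mathrm{div}X=-X\cdot\nabla\ln\rho$. We take $\nabla X(\bar z_i)=\mathrm{diag}(\alpha_1,\alpha_2)$, with
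$$\alpha_1+\alpha_2=-X\cdot\nabla\ln\rho,\qquad 2\alpha_2=(\alpha_1+\alpha_2)\Big(1+\frac{\rho a'}{2a}\Big).$$
At $\bar z_i$, the stress term in (21) is then
$$2\alpha_1aM_{xx}+2\alpha_2M_{yy}+(\alpha_1+\alpha_2)\rho a'M_{xx}=2\alpha_2\sigma=-\sigma\,X\cdot\nabla\ln(\rho\sqrt a).$$
It depends on $M$ only through the energy $\sigma$. Since $M_\tau$ is positive semidefinite, we have $|M_\tau|\lesssim\sigma_\tau$, and its part away from $\bar z_i$ contributes $O(\mathcal Z)$. Therefore
$$2\pi q_i\,\nabla\varphi\cdot\frac{d\bar z_i}{d\tau}=X\cdot\nabla W_{q_i}+O(\mathcal Z).$$
Because $\nabla\varphi(\bar z_i)$ is arbitrary,
$$\frac{d\bar z_i}{d\tau}=-\frac{q_i}{2\pi\rho}\nabla^\perp W_{q_i}(\bar z_i)+O(\mathcal Z).$$

The leading term conserves $W_{q_i}$, so $d\mathcal Z/d\tau\le C\mathcal Z$. Since $\mathcal Z(\tau_0)=0$, Gronwall's inequality gives $\mathcal Z=0$. It follows that $\bar z_i=z_i$, that $\nu_\tau=0$, and that no other point masses occur. By continuity the argument extends to all of $[0,\tau_*]$. The limit does not depend on the subsequence, which proves Eq. (5).

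It remains to prove Eq. (7). In case (M), $s=1$ and
$$n_z+(1-a)P_x=2\,\mathrm{Re}\Big[\bar u\Big(w+\frac{2p_xu}D\Big)\Big]+(1-a)\,\mathrm{Im}(\bar w\,\partial_xw).$$
Both $w+2p_xu/D$ and $\partial_xw$ vanish on $\Xi_1$. As in Lemma 3, the average of the integrand in (7) is therefore $O(\nu)$, up to errors with vanishing integral. Equation (7) follows from $\nu_\tau=0$. This completes the proof of the theorem. ∎

Finally, we justify the orders of magnitude quoted in Sec. III A. Use (21) with $X(z_i)=0$ and $\nabla X(z_i)=\mathrm{diag}(1,-1)$. This gives $aM_{xx}=M_{yy}$ at each vortex. Since $\langle P_x^2/n\rangle\ge\langle P_x\rangle^2/\langle n\rangle$, the integral of $P_x^2/n$ is indeed of order $\Lambda$.

## V. Discussion and conclusion

We have shown that vortices in a large Raman-coupled condensate follow Eq. (5). The spin deforms in response to the vortex flow and lowers the vortex energy by the factor $\sqrt a$. The Magnus force, in contrast, still involves the total density. This mismatch sets the precession frequency, and it is absent from a constant-spinor description. In the plane-wave phase the vortex is also carried by the ground-state flow (4).

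Our results have three limitations.

- They hold at leading order in $\ln R$. They do not determine the nonlogarithmic part of the frequency, or the separation of the two zeros inside the core.
- They exclude $\delta=0$ with $\Omega\le4$. There $\Delta=4$, and the energy no longer bounds the stress. We therefore make no claim about the stripe phase, the exactly degenerate plane-wave phase, or the critical point.
- They do not explain the plane-wave simulations of Ref. [8], which were performed at $\delta=0$. For those parameters Eq. (4) gives $|\beta|<10^{-3}$. The asymmetry and damping seen there presumably come from the finite core size or from the second band minimum.

The orbit displacement in Eq. (9) grows with $\kappa R/\ln R$. It should be most visible in large clouds of atoms with tunable interactions, such as the potassium used in Ref. [12].
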